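# An Elimination Preround Makes Stochastic Matching Hard

Claude

*Autonomous unpublished manuscript*

## Abstract

Stochastic matching models markets in which a pair must be tested before it can be matched, and must be matched if the test succeeds. Many approximation algorithms are known for it, but the complexity of testing optimally has remained open: to our knowledge, the problem was not even known to be NP-hard. This paper settles its complexity. The tool is an *elimination preround*, which Conitzer and Sandholm introduced to make elections hard to manipulate. A voting protocol can dictate when each part of a preround is played, whereas a matching policy tests pairs in any order it likes. We show that a few edges of low probability suffice to impose a schedule on it. We prove one general theorem that relates the optimal matching to the value of a game on a formula, and apply it twice. Stochastic matching is NP-hard to approximate within some constant factor, and it is PSPACE-complete. Both results hold for unweighted bipartite graphs of degree at most 8, with no limit on the number of tests.

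## 1 Introduction

In many markets, it is not known in advance which pairs can be matched. In a kidney exchange, compatibility has to be confirmed by a medical test. In hiring, a worker may turn down an offer. A successful test is often binding, so the organizer cannot first learn the whole graph and then choose a matching. This is the *stochastic matching* problem of [Chen *et al.*, 2009], also called the *query-commit* problem. Each edge of a graph exists independently with a known probability. Edges are probed one at a time, and a probed edge that exists joins the matching for good.

The order of the probes matters. For example, take a path of three edges, in which the middle edge is certain and each outer edge exists with probability 0.9. Probing the middle edge first yields one match. Probing it last yields 1.81 matches in expectation.

Research on the problem has concentrated on approximation, and many results compare a policy with a linear program or with an observer who sees the whole graph. Such comparisons do not tell us whether the best *policy* can be computed. That question has been open since the problem was introduced. We answer it as follows.

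- There is a constant $\alpha>0$ such that approximating the optimal expected matching within a factor $1-\alpha$ is NP-hard. So there is no polynomial-time approximation scheme unless P = NP.
- Deciding whether the optimum reaches a given threshold is PSPACE-complete, even when the probabilities are written in unary.
- Both results also limit policies that never compute the optimum. No polynomial-time policy is near-optimal unless NP $\subseteq$ BPP, and none is optimal unless PSPACE = BPP.

The idea behind the reductions comes from [Conitzer and Sandholm, 2003]. They place a preround in front of an election. The preround eliminates one of the two literals of each variable, and the election then checks a formula against the survivors. If the manipulator controls the eliminations, manipulation is NP-hard. If its eliminations are interleaved with random ones, manipulation becomes a game against nature [Papadimitriou, 1985] and is PSPACE-hard. In our preround, a literal is eliminated by being matched.

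The closest result on matching is that of [Papadimitriou *et al.*, 2021], who show that the optimal *online* policy for weighted bipartite matching is PSPACE-hard to approximate. They also represent literals by vertices, and we borrow their device of activating each clause with a small probability, so that clauses rarely compete.

In both of these works, the order of events is imposed on the decision maker. In stochastic matching it is not, and a policy would like to observe all the randomness before making any choice. Our main new ingredient is a *guard edge*, which makes it unprofitable to look ahead, and which needs no weights. We analyze guard edges in Section 4, and derive the two hardness results in Sections 5 and 6.

## 2 Definitions

### 2.1 Stochastic matching

An instance is a simple graph $G$ with a rational probability $p_e\in(0,1]$ for each edge $e$. Each edge *exists* with its probability, independently of the others. An edge is *live* if it has not been probed and both its endpoints are unmatched. A *policy* repeatedly either stops or probes a live edge, which it may choose on the basis of earlier results. If the probed edge exists, its endpoints are matched to each other. We write $OPT(G)$ for the largest expected number of matched pairs that a policy can achieve. It is attained by a deterministic policy.

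**Definition 1 (STOCHASTIC-MATCHING)** *We are given $G$, its probabilities, and a rational number $\theta$. We are asked whether $OPT(G)\ge\theta$.*

A *polynomial-time policy* is an algorithm, possibly randomized, that computes the next probe from the instance and the history in polynomial time. A *list policy* goes through the edges in a fixed order and probes each one that is live when its turn comes.

Common generalizations give the edges weights, or give each vertex a *patience* that bounds the number of probes at it. Our hardness results carry over to these, by taking unit weights and patience 8.

### 2.2 Guarded formulas

We reduce from a version of stochastic satisfiability in which only part of the order of play is prescribed. As in [Condon *et al.*, 1997], the objective counts clauses.

**Definition 2** *A* guarded formula *$\psi$ consists of a set $X$ of Boolean variables called* decisions*, a set $Y$ of Boolean variables called* coins*, and a list $K$ of clauses, possibly with repetitions. A clause mentions each variable at most once, and coins are never negated. Each coin has a specified set of decisions, called its* guards*.*

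*A single player assigns all the variables, one at a time. In each move it either sets an unset decision, or flips an unflipped coin all of whose guards have been set. Flips are fair and independent, and the player sees their results. The* value *$\mu(\psi)$ is the least expected number of falsified clauses that the player can achieve.*

Private randomness does not help the player, since a randomized strategy is a mixture of deterministic ones.

We refer to coins and clauses together as *tests*. The guards of a clause are the decisions that occur in it. The *size* of $\psi$ is $s=|X|+|Y|+|K|$. For an integer $\Delta\ge1$, we call $\psi$ *$\Delta$-bounded* if

- each clause has at most $\Delta$ literals, and each variable occurs in at most $\Delta$ clauses;
- each test has at most $\Delta$ guards, and each decision guards at most $\Delta$ tests.

### 2.3 Preround

**Definition 3** *Given $\psi$ and $0<\delta\le 1/4$, the bipartite graph $G(\psi,\delta)$ is defined as follows.*

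1. *Side $A$ has a vertex $u_x$ for each decision $x$, a vertex $v_t$ for each test $t$, and a vertex $c_k$ for each clause $k$.*
2. *The other side has vertices $\ell_x$ and $\ell_{\neg x}$ for each decision $x$, and vertices $\ell_t$ and $b_t$ for each test $t$. We call $b_t$ the* seat *of $t$.*
3. *The edges are those in the table below.*

| Type | Edges | Probability |
|---|---|---|
| decision | $u_x\ell_x$ and $u_x\ell_{\neg x}$ | $1-\delta$ |
| seat | $v_tb_t$, for a coin $t$ | $1/2$ |
| seat | $v_tb_t$, for a clause $t$ | $1-\delta^4$ |
| backup | $v_t\ell_t$, for a test $t$ | $1-\delta^2$ |
| guard | $u_xb_t$, for each guard $x$ of a test $t$ | $\delta$ |
| clause | $c_k\ell_k$, and $c_k\ell_\lambda$ for each literal $\lambda$ of $k$ | $1$ |

If $\psi$ is $\Delta$-bounded, the graph has degree at most $\Delta+2$.

The vertices $u_x$ and $v_t$ play the preround. The vertex $u_x$ eliminates the literal of the policy's choice. A coin eliminates its literal when its seat edge fails. A clause $k$ loses $\ell_k$ with probability about $\delta^4$, and then needs one of its literals to have survived. So a falsified clause costs about $\delta^4$. Playing a test before one of its guards will turn out to cost on the order of $\delta^3$, which is much more.

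## 3 Complexity of matching in general

In this section, we collect what is known as a benchmark. If all probabilities are 1, the problem is in P [Edmonds, 1965]. Optimal policies can also be computed in sufficiently sparse graphs [Molinaro and Ravi, 2011]. The greedy policy achieves half of the optimum, even with patience [Adamczyk, 2011]. Constant-factor guarantees are known with both weights and patience [Bansal *et al.*, 2012]. Without patience, better guarantees are known for unweighted graphs [Costello *et al.*, 2012] and for weighted bipartite graphs [Gamlath *et al.*, 2019; Derakhshan and Farhadi, 2023]. The upper limit on guarantees in [Costello *et al.*, 2012] is relative to an observer who sees the whole graph, so it is not a computational hardness result.

The following upper bound is routine.

**Theorem 1** *STOCHASTIC-MATCHING is in PSPACE.*

**Proof**: The optimal expected number of further matches is 0 if no edge is live. Otherwise it is the maximum, over live edges $e$, of $p_e(1+V^+_e)+(1-p_e)V^-_e$, where $V_e^+$ and $V_e^-$ are the optimal values after a success and after a failure. This recursion has depth at most the number of edges. Every value is at most the number of vertices, and becomes an integer when multiplied by the product of the denominators of the $p_e$. So a depth-first evaluation takes polynomial space. ∎

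The same recursion handles weights and patience.

## 4 Enforcing the schedule of the preround

### 4.1 A sufficient condition for hardness

Throughout this section, $\psi$ is a $\Delta$-bounded guarded formula of size $s$ and value $\mu$, and $0<\delta\le1/(4\Delta^2)$.

Call a vertex of $A$ *isolated* if none of its edges exists. Call it *wasted* if it is not isolated but ends up unmatched. Let $d_x$ be the number of tests that $x$ guards. The expected number of vertices of $A$ that are not isolated is

$$\Lambda=|A|-\sum_{x\in X}\delta^2(1-\delta)^{d_x}-\tfrac12\delta^2|Y|-\delta^6|K|,$$

which is easy to compute. If a policy wastes $w$ vertices in expectation, its expected matching has size exactly $\Lambda-w$.

**Theorem 2** *The graph $G=G(\psi,\delta)$ satisfies*

$$\left|\,OPT(G)-(\Lambda-\delta^4\mu)\,\right|\le 7\Delta^2\delta^5s.$$

Thus, any hardness of estimating $\mu$ is inherited by stochastic matching. The theorem is immediate from Theorems 3 and 5 below.

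### 4.2 Policies that follow the schedule

**Theorem 3** *Some policy has $w\le\delta^4(\mu+4\Delta^2\delta s)$. If $\psi$ has no coins, this is a list policy.*

**Proof**: To *run* a test $t$ means to probe its seat edge if it is live, and then its backup edge if it is live. The policy has three phases.

1. Follow an optimal strategy for $\psi$.
   - When the strategy sets $x$, probe the edge from $u_x$ to the literal made false, then the other decision edge, then the live guard edges of $u_x$. Stop at the first success.
   - When the strategy flips a coin, run its test. Report *true* if the seat edge succeeds and *false* if it fails. If the seat was already taken, report a private fair flip.
2. Run the tests of all clauses.
3. Probe all live edges $c_k\ell_k$. Then probe the other clause edges in a fixed order, skipping those that are not live.

Without coins, this is a list policy. The strategy sees fair independent flips, so its assignment falsifies $\mu$ clauses in expectation.

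For a guard $x$ of $t$, let $R_{x,t}$ be the event that both decision edges of $u_x$ are absent and $u_xb_t$ exists. It has probability $\delta^3$, and $u_x$ takes $b_t$ only if it occurs. We bound the probability of waste for each kind of vertex.

*Decisions.* When $u_x$ is processed, its two literal vertices are unmatched, and no test that $x$ guards has been run. So if $u_x$ is wasted, it has an existing guard edge to a seat taken by some other $u_{x'}$, and $R_{x,t}\cap R_{x',t}$ occurs for some $t$ and $x'\neq x$. This has probability at most $\Delta^2\delta^6$.

*Tests.* When $t$ is run, $\ell_t$ is unmatched. So if $v_t$ is wasted, its backup edge is absent and a guard has taken its seat. This has probability at most $\Delta\delta^5$.

*Clauses.* Call a clause $k$ *needy* if $v_k$ takes $\ell_k$. Every other clause is matched to its own $\ell_k$. A needy clause has one of at most $\Delta+1$ causes: its seat edge is absent, or a guard $x$ took its seat, in which case $R_{x,k}$ occurs. Each cause has probability at most $\delta^3$.

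No guard takes two seats, so two needy clauses have causes that depend on disjoint sets of edges. Hence two given clauses are both needy with probability at most $(\Delta+1)^2\delta^6\le4\Delta^2\delta^6$. At most $\Delta^2$ other clauses share a variable with $k$. The probability that $k$ and one of them are both needy is therefore at most $4\Delta^4\delta^6$.

Suppose that this does not happen, but $c_k$ is wasted. Then $k$ is needy, and the vertices of all its literals were taken in Phase 1. No guard $x$ took $b_k$, since otherwise the vertex of the literal of $x$ in $k$ would be available. So the seat edge of $k$ is absent, which has probability $\delta^4$ and is independent of Phase 1.

Furthermore, either $k$ is falsified, or the vertex of one of its true literals was taken in Phase 1. For a decision, the latter requires the first probe at $u_x$ to fail, which has probability $\delta$. For a coin, it requires a guard to take the seat, which has probability at most $\Delta\delta^3\le\delta$. Thus

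$$\Pr[c_k\text{ is wasted}]\le\delta^4\big(\Pr[k\text{ is falsified}]+\Delta\delta\big)+4\Delta^4\delta^6.$$

Summing over all vertices gives $w\le\delta^4\mu+\delta^4s(\Delta^2\delta^2+2\Delta\delta+4\Delta^4\delta^2)$. Since $4\Delta^2\delta\le1$, the expression in parentheses is at most $4\Delta^2\delta$. ∎

### 4.3 Arbitrary policies

Now fix any deterministic policy, and let $w$ be its expected waste. Call a test $t$ *early* if its seat edge is probed while $u_x$ is unmatched for some guard $x$ of $t$. A policy could try to free itself from a guard edge by probing it first. The next proof shows that this is as costly as ignoring it.

**Theorem 4** *The expected number of early tests is at most $4\Delta w/\delta^3$.*

**Proof**: Fix a test $t$ and a guard $x$ of $t$. Let $e=v_tb_t$ and $f=u_xb_t$. Let $E_{x,t}$ be the event that the policy probes one of $e$ and $f$ while both are live. This happens at most once in a run.

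If $t$ is early because of $x$, then $E_{x,t}$ occurs. Indeed, when $e$ is probed, $f$ is either still live or has already been probed. In the second case, $e$ was live when $f$ was probed.

Condition on any history that ends just before the probe that causes $E_{x,t}$. The unprobed edges are still independent, with their original probabilities. All probed edges at $u_x$ and $v_t$ are absent, because these vertices are unmatched. There are two cases.

- *The policy probes $f$.* With probability at least $\frac12\cdot\delta\cdot\delta^2$, both $e$ and $f$ exist and the backup edge of $t$ is absent. Then $u_x$ takes $b_t$, and $v_t$ is wasted.
- *The policy probes $e$.* With probability at least $\frac12\cdot\delta\cdot\delta^2(1-\delta)^\Delta\ge\delta^3/4$, both $e$ and $f$ exist and all other edges at $u_x$ are absent. Then $v_t$ takes $b_t$, and $u_x$ is wasted.

It follows that

$$\tfrac14\delta^3\Pr[E_{x,t}]\le\Pr[u_x\text{ is wasted}]+\Pr[v_t\text{ is wasted}].$$

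Sum this over all pairs $(x,t)$. Each vertex appears in at most $\Delta$ of the inequalities, so $\sum\Pr[E_{x,t}]\le4\Delta w/\delta^3$. ∎

**Theorem 5** *Every deterministic policy has $w\ge\delta^4(\mu-7\Delta^2\delta s)$.*

**Proof**: We first show that certain clauses force waste, and then that there are about $\mu$ of them.

*Step 1: clauses that force waste.* For a clause $k$, let $T_k$ consist of the test $k$ and the coins that occur in $k$. Let $F_k$ be the event that all of the following hold:

- (a) At some moment when the seat edge of $k$ is still unprobed, $\ell_\lambda$ is matched to $u_x$ for every literal $\lambda$ of $k$ on a decision $x$. (The end of the run counts as a moment.)
- (b) The seat edge of every coin in $k$ is absent.
- (c) The backup edge of every test in $T_k$ exists.

The run does not depend on the state of an edge until that edge is probed. Hence $F_k$ is determined by the edges other than the seat edge of $k$. Call $k$ *bad* if $F_k$ occurs and this seat edge is absent. Then $\Pr[k\text{ is bad}]=\delta^4\Pr[F_k]$.

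Let $k$ be bad. If $c_k$ is unmatched, it is wasted, and we charge $k$ to $c_k$. Otherwise, by (a), $c_k$ is matched to $\ell_t$ for some $t\in T_k$. The seat edge of $t$ is absent, and its backup edge exists but leads to a vertex matched elsewhere. So $v_t$ is wasted, and we charge $k$ to $v_t$. No vertex is charged twice, because $\ell_t$ has only one partner. Therefore

$$w\ge\delta^4\sum_{k\in K}\Pr[F_k].\tag{1}$$

*Step 2: a strategy for $\psi$.* Consider a player who simulates the policy as follows.

- When $u_x$ is matched to a literal vertex, the player sets $x$ so as to make that literal false. When $u_x$ is matched to a seat, the player sets $x$ to true.
- When the policy probes the seat edge of a coin, and the coin is not early, the player flips the coin. The edge exists if and only if the result is true. The flip is legal, since all the guards have been set.
- The player answers every other probe with private randomness, using the correct probability.
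- When the policy stops, the player sets the remaining decisions to true and flips the remaining coins.

We complete the random graph by letting each unprobed seat edge of a coin exist if and only if that coin is true, and by drawing all other unprobed edges independently. The state of every edge comes from a fresh draw with the correct probability. So the graph and the run have the same joint distribution as in the real process. Also, a coin that is not early is true if and only if its seat edge exists.

This is a legal strategy for $\psi$, so it falsifies at least $\mu$ clauses in expectation.

*Step 3: comparing the two.* Suppose that the player falsifies $k$, and that none of the following exceptions occurs:

1. Some test in $T_k$ is early.
2. For some guard $x$ of $k$, the vertex $u_x$ is wasted.
3. For some guard $x$ of $k$, the vertex $u_x$ is isolated or has an existing guard edge.
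4. The backup edge of some test in $T_k$ is absent.

By the absence of exceptions 2 and 3, each such $u_x$ is matched to the vertex of its false literal, which is the literal in $k$. As $k$ is not early, these matches precede any probe of the seat edge of $k$. This gives (a). The coins in $k$ are false and not early, which gives (b). The absence of exception 4 gives (c). So $F_k$ occurs.

We sum the probabilities of the exceptions over all clauses. Each test lies in at most $\Delta$ of the sets $T_k$, so by Theorem 4, exception 1 contributes at most $4\Delta^2w/\delta^3$. Exception 2 contributes at most $\Delta w$. Exceptions 3 and 4 contribute at most

$$\Delta(\delta^2+\Delta\delta)+(\Delta+1)\delta^2\le2\Delta^2\delta$$

per clause. With (1), this yields

$$w\ge\delta^4\big(\mu-2\Delta^2\delta s-5\Delta^2w/\delta^3\big).$$

If $w\le\delta^4s$, substituting this bound on the right proves the theorem. Otherwise $w>\delta^4s\ge\delta^4\mu$, and the theorem holds as well. ∎

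## 5 NP-hardness of approximation when the policy decides the preround

In this section, the formula has no coins. The error in Theorem 2 is only linear in $s$, so a constant $\delta$ will suffice.

We use the following result of [Feige, 1998]. Consider formulas in which every clause has three distinct variables and every variable occurs in exactly five clauses. There is a constant $\gamma\in(0,1)$ for which it is NP-hard to distinguish satisfiable formulas of this kind from those in which every assignment falsifies at least a $\gamma$ fraction of the clauses.

**Theorem 6** *There are a constant $\alpha>0$ and a fixed set of five probabilities such that, for bipartite graphs $G$ of degree at most 7 with these probabilities and a given $\theta\ge1$, it is NP-hard to distinguish the following cases:*

- *Some list policy achieves at least $\theta$.*
- *$OPT(G)\le(1-\alpha)\theta$.*

*Moreover, unless NP $\subseteq$ BPP, no polynomial-time policy achieves $(1-\alpha/2)OPT(G)$ on all these graphs.*

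**Proof**: Take a formula as above with $m$ clauses, and make every variable a decision. The resulting guarded formula is 5-bounded and has size $s=8m/5$. Its value is either 0 or at least $\gamma m$.

Fix a positive rational $\delta\le\gamma/1120$. The error term of Theorem 2 is $280\delta^5m\le\gamma\delta^4m/4$. Let $\theta=\Lambda-\gamma\delta^4m/4$. Since $m\le\Lambda\le|A|=13m/5$, we have $1\le\theta\le3m$.

If the formula is satisfiable, the list policy of Theorem 3 achieves at least $\theta$. In the other case, Theorem 2 gives

$$OPT(G)\le\Lambda-\tfrac34\gamma\delta^4m=\theta-\tfrac12\gamma\delta^4m\le(1-\alpha)\theta,$$

where $\alpha=\gamma\delta^4/6$. The probabilities used are $\delta$, $1-\delta$, $1-\delta^2$, $1-\delta^4$ and $1$.

A polynomial-time policy with the stated guarantee would achieve at least $(1-\alpha/2)\theta$ in the first case, and at most $(1-\alpha)\theta$ in the second. Averaging polynomially many simulated runs distinguishes the two with high probability, by Hoeffding's inequality. ∎

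The theorem also shows that the best list policy is NP-hard to approximate.

## 6 PSPACE-hardness when decisions and coins are interleaved

### 6.1 A hard family of guarded formulas

To obtain an inverse-polynomial gap, we start from interactive proofs. Every language $L$ in PSPACE has a public-coin interactive proof with perfect completeness and soundness error at most $1/2$ [Shamir, 1992; Shen, 1992]. Pad the protocol so that the prover and the verifier send single bits in turn. Then encode the verifier's final computation by clauses of at most three literals, with auxiliary variables $z$ for its gates.

This turns an input into a formula $\phi(x_1,y_1,\dots,x_n,y_n,z)$ in polynomial time. For $i=1,\dots,n$, the prover chooses $x_i$ and then sees a fair bit $y_i$. Finally it chooses $z$. If the input is in $L$, some prover always satisfies $\phi$. If not, every prover satisfies $\phi$ with probability at most $1/2$.

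We must remove the negated coins, and enforce the whole order of play with a bounded number of guards. A single device does both: the player has to copy each coin before it may flip the next.

**Theorem 7** *From $\phi$ we can construct, in polynomial time, a 6-bounded guarded formula $\psi$ such that $\mu(\psi)=n/2$ if the input is in $L$, and $\mu(\psi)\ge n/2+1/4$ otherwise.*

**Proof**: The coins are $y_1,\dots,y_n$. All other variables are decisions, including a new decision $x_i'$ for each $i$. The guards of $y_i$ are $x_i$ and, if $i>1$, also $x'_{i-1}$.

Replace each $y_i$ in $\phi$ by $x_i'$. Next, as in [Tovey, 1984], replace the $r\geq1$ occurrences of each variable $v$ by new decisions $v^1,\dots,v^r$, and add clauses expressing $v\to v^1\to\cdots\to v^r\to v$. Call all the clauses so far the *main* clauses. For given $x$, $x'$ and $z$, the new decisions can be set to satisfy all main clauses if and only if $\phi(x_1,x_1',\dots,x_n,x_n',z)$ is true.

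Finally, for each $i$, add two copies of the clause $(\neg x_i'\vee y_i)$ and one copy of the clause $(x_i')$. Checking the four cases shows that the number of these three clauses that are falsified is $1-y_i$ if $x_i'=y_i$, and $2-y_i$ otherwise.

Every clause has at most three literals, and every variable occurs in at most five clauses. Every test has at most three guards, and every decision guards at most one coin. So $\psi$ is 6-bounded.

Call a play *perfect* if $x_i'=y_i$ for all $i$ and all main clauses are satisfied. A perfect play falsifies exactly $\sum_i(1-y_i)$ clauses, and any other play falsifies at least one more. The expectation of this sum is $n/2$ under every strategy.

If the input is in $L$, the player can follow the successful prover in the order $x_1,y_1,x_1',x_2,y_2,x_2',\dots$, copying each coin. Every play is then perfect, so $\mu(\psi)=n/2$.

Now suppose that the input is not in $L$, and fix a deterministic strategy. Let $B$ be the event that some $x_i'$ is set before $y_i$ is flipped. Consider the first time this happens. The later flip of $y_i$ disagrees with $x_i'$ with probability $1/2$. So, given $B$, the play is perfect with probability at most $1/2$.

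Until $B$ occurs, the coins are flipped in the order $y_1,y_2,\dots$, because $y_i$ precedes $x_i'$, which precedes $y_{i+1}$. Also, $x_i$ is set before $y_i$ is flipped. A prover can therefore simulate the strategy. When the strategy asks to flip $y_i$, the prover sends $x_i$ and uses the verifier's reply as the result. At the end it sends $z$. If $B$ occurs, it continues arbitrarily.

This prover satisfies $\phi$ whenever the play is perfect and $B$ does not occur. The probability $a$ of that event is therefore at most $1/2$. Since $\Pr[B]\le1-a$, the play is perfect with probability at most $a+(1-a)/2\le3/4$. Hence $\mu(\psi)\ge n/2+1/4$. ∎

### 6.2 Application to matching

**Theorem 8** *STOCHASTIC-MATCHING is PSPACE-complete, even for bipartite graphs of degree at most 8 whose probabilities have numerators and denominators written in unary. On these graphs, $OPT$ has no fully polynomial-time approximation scheme unless P = PSPACE, and no polynomial-time policy is always optimal unless BPP = PSPACE.*

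**Proof**: Membership is Theorem 1. For hardness, take the formula $\psi$ of Theorem 7, let $s$ be its size, and let $\delta=1/(4032s)$. The graph $G=G(\psi,\delta)$ has degree at most 8, and the denominators of its probabilities are polynomial in $s$. The error term of Theorem 2 is $252\delta^5s=\delta^4/16$. Let

$$\theta=\Lambda-\delta^4\left(\frac n2+\frac1{16}\right).$$

If the input is in $L$, then $OPT(G)\ge\theta$. Otherwise,

$$OPT(G)\le\Lambda-\delta^4\left(\frac n2+\frac14-\frac1{16}\right)=\theta-\frac{\delta^4}{8}.$$

This proves PSPACE-hardness.

The gap $\delta^4/8$ is inverse-polynomial in $s$, and $OPT(G)\le|A|\le2s$. So a fully polynomial-time approximation scheme would decide $L$ in polynomial time. Likewise, polynomially many simulated runs of an optimal polynomial-time policy would decide $L$ with high probability. ∎

## 7 Conclusions

Stochastic matching has been studied mainly through approximation algorithms, without a proof that approximation is necessary. We showed that it is. The problem is PSPACE-complete, and it is NP-hard to approximate within some constant factor, already in unweighted bipartite graphs of bounded degree.

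Both results come from placing an elimination preround in front of a deterministic matching problem. As in the voting setting of Conitzer and Sandholm, the preround gives NP-hardness when the decision maker controls it, and PSPACE-hardness when its choices are interleaved with chance. The new step is that the schedule need not be part of the rules, because guard edges make it optimal, up to a small error, to follow it.

Some questions remain. Our constant $\alpha$ is very small, so the best achievable approximation ratio is still unknown. We have shown PSPACE-hardness of approximation only for inverse-polynomial error. Finally, our graphs use several different probabilities, and we do not know the complexity when all edges have the same one.
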